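\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}
\newcommand{\T}{\mathbb{T}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[A Hardy--Littlewood inequality by induction]{A Hardy--Littlewood inequality for Dirichlet polynomials by induction on the length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a Dirichlet polynomial $F(s)=\sum_{n\le N}a_nn^{-s}$ satisfies
\[ \sum_{n\le N}|a_n|^2(q/2)^{\Omega(n)}\le \|F\|_q^2,\qquad 0<q\le 2. \]
The proof is an induction on $N$ that uses only the chain rule, H\"older's inequality, and the sub-mean value property. The square-free terms give the inequality of Bondarenko, Heap, and Seip. We also derive, in full generality, their upper and lower bounds for $L^q$ norms of partial sums of Dirichlet series with multiplicative coefficients.
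\end{abstract}

\maketitle

\section{Introduction}

For a Dirichlet polynomial $F(s)=\sum_{n\le N}a_nn^{-s}$ and $0<q<\infty$, write
\[ \|F\|_q:=\left(\lim_{T\to\infty}\frac1T\int_0^T|F(it)|^q\,dt\right)^{1/q}. \]
Bondarenko, Heap, and Seip \cite{BHS} bounded this quantity from below by a weighted $\ell^2$ norm of the coefficients, and went on to estimate it for partial sums of Dirichlet series with multiplicative coefficients. The purpose of this note is to prove both results more simply.

Let $\mu(n)$ be the M\"obius function, $d(n)$ the number of divisors of $n$, and $\Omega(n)$ the number of prime factors of $n$ counted with multiplicity. Given a multiplicative function $a(n)$, put
\[ b_p:=\frac{|a(p)|^2}{p},\qquad \lambda_a(x):=\sum_{p\le x}b_p,\qquad D_N(s):=\sum_{n\le N}a(n)n^{-1/2-s}. \]
The hypotheses considered in \cite{BHS} are as follows.
\begin{itemize}
\item[(A)] For some $C>0$ and $\theta<1/4$, the bound $|a(p^m)|\le Cp^{\theta m}$ holds at all prime powers.
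\item[(B)] For some $\theta<1/2$, the bound $a(p)\ll p^\theta$ holds at all primes, and for each real $r$,
\begin{equation}\label{B}
\prod_{p\le x}(1+2^rb_p)\ll_r\sum_{n\le x}|\mu(n)|\,|a(n)|^2n^{-1}[d(n)]^r .
\end{equation}
\end{itemize}
Implied constants below may depend on the function $a$, but never on $N$ or $x$.

\begin{theorem}[\cite{BHS}]\label{sums}
Let $a(n)$ be multiplicative. Under \textup{(A)},
\begin{equation}\label{above}
\|D_N\|_q\ll_q\begin{cases} e^{q\lambda_a(N)/4}, & q>1,\\ (1+\lambda_a(N))\,e^{\lambda_a(N)/4}, & q=1,\\ e^{\lambda_a(N)/4}, & 0<q<1.\end{cases}
\end{equation}
Under \textup{(B)},
\begin{equation}\label{below}
\|D_N\|_q\gg_q e^{q\lambda_a(N)/4},\qquad 0<q<\infty.
\end{equation}
\end{theorem}

The factor for $q=1$ is written as $\lambda_a(N)$ in \cite{BHS}. The two forms are equivalent once $\lambda_a(N)>0$, since $\lambda_a$ is nondecreasing. When $\lambda_a(N)=0$, the added $1$ is necessary because $\|D_N\|_1\ge1$. For $a(n)\equiv1$ and $q>1$, the theorem gives $\|D_N\|_q\asymp(\log N)^{q/4}$, the order of magnitude found by Conrey and Gamburd \cite{CG} for even integers $q$.

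Behind \eqref{below} lies the inequality
\begin{equation}\label{BHS}
\left(\sum_{n\le N}|\mu(n)|\,|a_n|^2[d(n)]^{\frac{\log q}{\log 2}-1}\right)^{1/2}\le\|F\|_q,\qquad 0<q\le2,
\end{equation}
which is Theorem~2 of \cite{BHS}. For square-free $n$, the weight here equals $(q/2)^{\Omega(n)}$. Hence \eqref{BHS} follows by discarding terms from the next theorem.

\begin{theorem}\label{main}
If $0<q\le2$ and $F(s)=\sum_{n\le N}a_nn^{-s}$, then
\[ \sum_{n\le N}|a_n|^2(q/2)^{\Omega(n)}\le\|F\|_q^2. \]
\end{theorem}

This statement is also known. It is a case of Bayart's extension \cite{Ba} of Weissler's inequality \cite{W}; see \cite[Section 2]{BBSSZ}. Kulikov \cite{K} later obtained still larger weights. These results, like \eqref{BHS} and Helson's inequality for $q=1$ \cite{H2}, were proved in two stages. First comes a sharp inequality on the circle, which rests on a logarithmic Sobolev inequality in \cite{W}, on the hyperbolic isoperimetric inequality in \cite{K}, and on Riesz factorization and an estimate for Blaschke factors in \cite{BHS}. This inequality is then carried to several variables by repeated use of Minkowski's integral inequality.

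Our proof needs neither stage. We multiply $p^{-s}$ by a complex parameter $w$ and take the Laplacian in $w$ of the two sides of Theorem~\ref{main}. Comparing the two Laplacians amounts to applying the theorem to the $w$-derivative of the polynomial. That derivative is a shorter polynomial, so induction applies.

The Laplacian estimate, Lemma~\ref{laplace}, is not new in substance. It starts from the computation behind the Hardy--Stein identity \cite{St}, which was applied to the case $F(s)=a_1+a_22^{-s}$ in \cite{LMS}. It is a complex analogue of the bound for the second derivative of a squared $L^q$ norm used by Ball, Carlen, and Lieb \cite{BCL}. The closest argument we know is that of Pellegrino, Raposo, and Teixeira \cite[proof of Lemma 2.1]{PRT}, which contains the same chain rule and H\"older steps. They apply Kulikov's inequality to a derivative in order to refine that inequality for homogeneous polynomials. What we add is the observation that, for the weight $(q/2)^{\Omega(n)}$, these steps close into an induction with no loss, so that no coefficient inequality is needed as input.

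We prove Theorem~\ref{main} in Section~\ref{sec:main} and Theorem~\ref{sums} in Section~\ref{sec:sums}. The latter deduction follows the plan of \cite{BHS}, with shorter estimates and with the classical theorems of M.~Riesz and Kolmogorov on the circle in place of Helson's theorem on ordered groups \cite{H1}. Sections~\ref{sec:B} and~\ref{sec:final} contain complements that are not used in either proof.

\section{Proof of Theorem~\ref{main}}\label{sec:main}

Let $P$ be a finite set of primes containing all those that occur in the polynomials under discussion, and let $\sigma$ be normalized Haar measure on $\T^P$. For $z=(z_p)_{p\in P}$, define $z(n)$ by $z(p)=z_p$ and complete multiplicativity. The numbers $\log p$ are linearly independent over $\mathbb{Q}$, so the Kronecker--Weyl theorem gives Bohr's identity
\begin{equation}\label{bohr}
\|F\|_q^q=\int_{\T^P}\Big|\sum_n a_nz(n)\Big|^q\,d\sigma(z).
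\end{equation}
In this section $\rho:=q/2\in(0,1]$, a prime denotes $\partial/\partial w$, and $\Delta:=\partial^2/\partial w\,\partial\overline w$.

\begin{lemma}\label{laplace}
Let $g(w,z)$ be a polynomial and $\varepsilon>0$. The smooth function
\[ U(w):=\left(\int\big(|g(w,z)|^2+\varepsilon\big)^{\rho}\,d\sigma(z)\right)^{1/\rho} \]
satisfies $\Delta U\ge\rho\left(\int|g'|^{q}\,d\sigma\right)^{2/q}$ for all complex $w$.
\end{lemma}

\begin{proof}
Put $h:=|g|^2+\varepsilon$ and $M:=\int h^\rho\,d\sigma$. Since $|g|^2\le h$ and $\rho\le1$,
\[ \Delta h^\rho=\rho h^{\rho-1}|g'|^2-\rho(1-\rho)h^{\rho-2}|g|^2|g'|^2\ge\rho^2h^{\rho-1}|g'|^2. \]
As $U=M^{1/\rho}$ and $x\mapsto x^{1/\rho}$ is convex, it follows that
\[ \Delta U\ge\frac1\rho M^{1/\rho-1}\Delta M\ge\rho\,M^{1/\rho-1}\int h^{\rho-1}|g'|^2\,d\sigma\ge\rho\left(\int|g'|^{2\rho}\,d\sigma\right)^{1/\rho}. \]
The last step is H\"older's inequality for the product $|g'|^{2\rho}=(h^\rho)^{1-\rho}(h^{\rho-1}|g'|^2)^\rho$.
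\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We use induction on $N$, the case $N=1$ being an equality. Let $N>1$, fix a prime $p$ dividing $N$, and let $\nu(n)$ be the exponent of $p$ in $n$. Set
\[ g(w,z):=\sum_{n\le N}a_nw^{\nu(n)}z(n),\qquad V(w):=\sum_{n\le N}|a_n|^2\rho^{\Omega(n)}|w|^{2\nu(n)}, \]
and let $U$ be as in Lemma~\ref{laplace}. We have
\[ g'(w,z)=z_p\sum_{n\le N,\ p\mid n}\nu(n)w^{\nu(n)-1}a_n\,z(n/p). \]
Here $|z_p|=1$, and the sum corresponds under \eqref{bohr} to a Dirichlet polynomial of length $N/p$. The lemma and the induction hypothesis therefore give
\[ \Delta U\ge\rho\sum_{n\le N,\ p\mid n}\nu(n)^2|w|^{2\nu(n)-2}|a_n|^2\rho^{\Omega(n)-1}=\Delta V. \]
Thus $U-V$ is subharmonic. It depends only on $|w|$, because rotating $w$ has the same effect on $g$ as rotating $z_p$. By the sub-mean value property on the unit circle,
\[ U(1)-V(1)\ge U(0)-V(0). \]
The right-hand side is nonnegative by the induction hypothesis, since $g(0,z)$ involves only indices $n<N$. Hence $V(1)\le U(1)$, and we finish by letting $\varepsilon\to0$.
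\end{proof}

\section{Proof of Theorem~\ref{sums}}\label{sec:sums}

For the upper bound we quote the theorems of M.~Riesz and Kolmogorov in the following form \cite[Chapter VII, \S\S2 and 6]{Z}. If $f$ is a polynomial in one variable and $Sf$ is any partial sum of its Taylor series, then, with norms taken on $\T$,
\begin{equation}\label{riesz}
\|Sf\|_q\le\frac{Aq^2}{q-1}\|f\|_q\quad(1<q<\infty),\qquad \|Sf\|_q\le B_q\|f\|_1\quad(0<q<1).
\end{equation}
Here $A$ is absolute and $B_q$ depends only on $q$. We pass to Dirichlet polynomials by a known transference device (cf.\ \cite{SS}).

\begin{lemma}\label{transfer}
The inequalities \eqref{riesz} remain true when $f$ is replaced by a Dirichlet polynomial $F(s)=\sum_na_nn^{-s}$ and $Sf$ by $S_NF(s):=\sum_{n\le N}a_nn^{-s}$.
\end{lemma}

\begin{proof}
Let $\ell$ be the completely additive function with $\ell(p)=\lceil K\log p\rceil$, so that
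\[ K\log n\le\ell(n)\le K\log n+\Omega(n). \]
If $K$ is large enough, then $\ell(n)<K\log(N+1)$ exactly when $n\le N$. For each $z$ in $\T^P$, the terms with $n\le N$ thus form a Taylor partial sum of
\[ f_z(\zeta):=\sum_na_nz(n)\zeta^{\ell(n)}. \]
Apply \eqref{riesz} to $f_z$, take $q$th powers, and integrate in $z$. When $q<1$, use also Jensen's inequality $\int\|f_z\|_1^q\,d\sigma\le(\int\|f_z\|_1\,d\sigma)^q$. For each $\zeta$ on $\T$, the rotation $z_p\mapsto\zeta^{\ell(p)}z_p$ preserves $\sigma$, so the result follows from Fubini's theorem and \eqref{bohr}.
\end{proof}

\begin{proof}[Proof of \eqref{above}]
We have $D_N=S_NE_N$, where
\[ E_N(s):=\prod_{p\le N}f_p(p^{-s}),\qquad f_p(\zeta):=\sum_{m=0}^Na(p^m)p^{-m/2}\zeta^m. \]
Put $\delta:=1/2-\theta>1/4$. By (A), uniformly for $|\zeta|\le1$,
\[ f_p(\zeta)=1+a(p)p^{-1/2}\zeta+O(p^{-2\delta})=1+O(p^{-\delta}). \]
For $p$ larger than some $p_0$ independent of $N$, we therefore have $|f_p-1|\le1/2$ and
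\[ f_p(\zeta)^{q/2}=1+\frac q2a(p)p^{-1/2}\zeta+R_p(\zeta), \]
where $R_p=O(p^{-2\delta})$ is analytic and vanishes to second order at $0$. The three terms are orthogonal on $\T$, whence
\[ \|f_p\|_q^q=1+\frac{q^2}{4}b_p+O(p^{-4\delta}). \]
The factors with $p\le p_0$ are bounded, and $\sum_pp^{-4\delta}<\infty$. By \eqref{bohr}, we get
\[ \|E_N\|_q=\prod_{p\le N}\|f_p\|_q\ll e^{q\lambda_a(N)/4}, \]
uniformly for $q$ in any compact subset of $[1,\infty)$. Lemma~\ref{transfer} now gives \eqref{above} for $q\ne1$. For the remaining case, take $u:=1+1/(1+\lambda_a(N))\in(1,2]$ to obtain
\[ \|D_N\|_1\le\|D_N\|_u\ll\frac{e^{u\lambda_a(N)/4}}{u-1}\ll(1+\lambda_a(N))\,e^{\lambda_a(N)/4}.\qedhere \]
\end{proof}

The lower bound requires one preliminary fact.

\begin{lemma}\label{square}
Condition \textup{(B)} implies that $\sum_pb_p^2<\infty$.
\end{lemma}

\begin{proof}
We have $b_p\ll p^{-\eta}$ with $\eta:=1-2\theta>0$. In particular, $b_p\le1$ for all but finitely many $p$, so $|a(n)|^2/n$ is bounded on the square-free integers. Then \eqref{B} with $r=0$ gives $\prod_{p\le x}(1+b_p)\ll x$. Since $b_p\ll\log(1+b_p)$, taking logarithms shows that $\lambda_a(x)\ll\log x$ for $x\ge2$. Splitting the primes into dyadic ranges, we find that
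\[ \sum_pb_p^2\ll\sum_{j\ge1}2^{-j\eta}\lambda_a(2^j)<\infty.\qedhere \]
\end{proof}

\begin{proof}[Proof of \eqref{below}]
As in \cite{BHS,BBSSZ}, we pass to a power of $D_N$. Fix an integer $k\ge q/2$ and put $\kappa:=kq/2$. A square-free $n\le N$ has $k^{\Omega(n)}$ ordered factorizations into $k$ factors, and in each of them the factors are pairwise coprime and at most $N$. The coefficient of $n^{-s}$ in $D_N^k$ is therefore $k^{\Omega(n)}a(n)n^{-1/2}$. We apply Theorem~\ref{main} with exponent $q/k$, keep only these coefficients, and use \eqref{B} with $2^r=\kappa$:
\[ \|D_N\|_q^{2k}=\|D_N^k\|_{q/k}^2\ge\sum_{n\le N}|\mu(n)|\frac{|a(n)|^2}{n}\kappa^{\Omega(n)}\gg_q\prod_{p\le N}(1+\kappa b_p)\gg_q e^{\kappa\lambda_a(N)}. \]
The last step follows from Lemma~\ref{square} and the inequality $\log(1+x)\ge x-x^2/2$ for $x\ge0$. Taking $2k$th roots gives \eqref{below}.
\end{proof}

\section{The case $\lambda_a(x)=c\log\log x+O(1)$}\label{sec:B}

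Theorem~3 of \cite{BHS} asserts that \eqref{B} holds when $\lambda_a(x)=c\log\log x+O(1)$, which by Mertens' theorem covers $a(n)\equiv1$. A standard first moment argument proves this under a weaker assumption.

\begin{theorem}
If $a(n)$ is multiplicative and $\lambda_a(x)-\lambda_a(\sqrt x)\le H$ for all $x\ge1$, then \eqref{B} holds for every real $r$.
\end{theorem}

\begin{proof}
Let $x>1$ and $\kappa:=2^r$. Choose an integer $J\ge0$ with $2^J\ge4\kappa H$, and put $y:=x^{2^{-J}}$. Form a random square-free integer $n$ by including each prime $p\le y$ independently with probability $\kappa b_p/(1+\kappa b_p)$. Splitting the primes at $y^{1/2},y^{1/4},\dots$, we get
\[ \mathbb{E}\log n\le\kappa\sum_{p\le y}b_p\log p\le2\kappa H\log y\le\tfrac12\log x. \]
By Markov's inequality, $n\le x$ with probability at least $1/2$. Hence the right-hand side of \eqref{B} is at least
\[ \frac12\prod_{p\le y}(1+\kappa b_p)\ge\frac12e^{-\kappa JH}\prod_{p\le x}(1+\kappa b_p).\qedhere \]
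\end{proof}

\section{Final remarks}\label{sec:final}

When $q\ge2$, each inequality in the proof of Lemma~\ref{laplace} is reversed. The function $U-V$ in the induction is then superharmonic, and $U(0)$ tends to a limit not exceeding $V(0)$ as $\varepsilon\to0$. The same proof thus yields the companion inequality
\[ \|F\|_q^2\le\sum_{n\le N}|a_n|^2(q/2)^{\Omega(n)},\qquad q\ge2, \]
which is another case of the Weissler--Bayart theorem.

The induction works because removing a prime factor from $n$ always changes the weight by the constant that appears in Lemma~\ref{laplace}. For that reason it does not reach the larger weights that the inequalities of Helson \cite{H2} and Kulikov \cite{K} assign to integers with repeated prime factors. Those integers play no part in \eqref{BHS} or \eqref{below}.

\end{document}
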